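\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\poly}{poly}

\title{Simpler Parallel and Streaming Algorithms for\\ Directed Densest Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitrovi\'c, Pan, Qaempanah, and Raeisi showed that a $(2+\eps)$-approximate directed densest subgraph can be found in $\tO(\sqrt{\log n})$ rounds of Massively Parallel Computation (MPC), with $O(n^\delta)$ memory per machine and $O(n^{1+\delta}+m)$ memory in total. We give a simpler proof of this theorem, with the same bounds. Every vertex samples the same number of neighbors and uses them to overestimate its degree during peeling. The errors add up to a small fraction of the number of edges, and one chain of inequalities then shows that peeling either meets a dense subgraph or loses almost all edges. This removes the need for frozen vertices, stopping rules, and a case analysis on the sizes of the two sides. We also give a short proof of their second theorem, a deterministic single-pass semi-streaming $O(\log n)$-approximation.
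\end{abstract}

\section{Introduction}
The density of a pair of vertex sets $S,T$ in a directed graph is the number of edges going from $S$ to $T$, divided by $\sqrt{|S||T|}$. Kannan and Vinay~\cite{KV99} proposed this measure for the study of web graphs, and maximizing it is the directed densest subgraph (DS) problem. Charikar~\cite{Cha00} gave a polynomial-time algorithm. Much of the later work concerns graphs that are too large for one machine.

In the MPC model with sublinear memory per machine, \cite{BGM14} obtained a $(1+\eps)$-approximation in $O(\log n)$ rounds, and \cite{GLM19} reduced the number of rounds to $\tO(\sqrt{\log n})$ for undirected graphs. For directed graphs, \cite{MP24} obtained a $(2+\eps)$-approximation in $O(\sqrt{\log n})$ rounds using machines with near-linear memory. The main theorem of Mitrovi\'c, Pan, Qaempanah, and Raeisi~\cite{MPQR25} achieves that approximation in $\tO(\sqrt{\log n})$ rounds with sublinear memory.

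Two recent papers continue this line. For undirected graphs, \cite{MPS26} reaches $\tO(\log^{1/3}n)$ rounds at the price of a $(4+\eps)$-approximation. For directed graphs, \cite{MP26} obtains a $(1+\eps)$-approximation in $O(1)$ rounds with near-linear memory, and also by a randomized single-pass semi-streaming algorithm. These results are incomparable with the main theorem of \cite{MPQR25}, and the original proof is the only one we know. Most of that proof deals with high-degree vertices, which are frozen for many iterations at a time and must be accounted for on each side of the graph. This raises a question: \emph{Do high-degree vertices need separate treatment at all?}

\subsection{Our contributions}
We show that they do not. As in \cite{MPQR25}, $\eps>0$ and $\delta\in(0,1)$ are constants throughout.

\begin{result}[Theorem~\ref{thm:mpc} rephrased]
With probability at least $1-1/n$, a $(2+\eps)$-approximate directed DS can be computed in $O(\sqrt{\log n}\log\log n)$ MPC rounds, using $O(n^\delta)$ memory per machine and $O(n^{1+\delta}+m)$ total memory.
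\end{result}

This is \cite[Theorem 4.3]{MPQR25}, and our contribution is the algorithm and its proof. The only results we import are Hoeffding's inequality and constant-round sorting and prefix sums. Table~\ref{tab:compare} compares the two arguments.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\textwidth}{|l|X|X|}
\hline
 & \cite{MPQR25} & This paper\\
\hline
High-degree vertices & Frozen, and counted on each side & Treated like all others\\
\hline
Sampling & Two edge-sampling rates per guess & One sample size for all vertices and guesses\\
\hline
Stopping rules & Three, each involving frozen vertices & None\\
\hline
Progress in a phase & One side shrinks, by cases on $|S|/|T|$ & The edge count shrinks, by \eqref{eq:chain}\\
\hline
Guesses & Separate runs, with an $O(\log^2 n)$ factor in memory & One shared graph, with no factor on $m$\\
\hline
\end{tabularx}
\caption{The two proofs of the MPC theorem.}
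\label{tab:compare}
\end{table}

\begin{result}[Theorem~\ref{thm:stream} rephrased]
An $O(\log n)$-approximate directed DS can be computed deterministically in one pass over an arbitrarily ordered stream, using $O(n\log n)$ words of memory.
\end{result}

This recovers the other theorem of that paper, \cite[Theorem 5.2]{MPQR25}, and saves a logarithmic factor in memory. The proof of the MPC theorem does not depend on it.

\section{Preliminaries}
\textbf{Bipartite representation.}
As usual, we split each vertex of the directed graph into an out-copy and an in-copy. The input becomes a bipartite graph $G$ on $V=V_1\cup V_2$, with $n=|V|$ vertices and $m\ge1$ edges. A pair $S\subseteq V_1$, $T\subseteq V_2$ is identified with the single set $U=S\cup T$.

\medskip\noindent\textbf{Notation.}
Let $H$ be a spanning subgraph of $G$. We write $e_H(U)$ for the number of edges of the induced subgraph $H[U]$, and $d_H(v,U)$ for the number of neighbors of $v$ in $U$. We abbreviate $m_H=e_H(V)$ and $d_H(v)=d_H(v,V)$. The density of $U=S\cup T$ is $\rho_H(U)=e_H(U)/\sqrt{|S||T|}$, or $0$ if a side is empty. We fix a set $U^*=S^*\cup T^*$ maximizing $\rho_G$ and let $\rho^*=\rho_G(U^*)$. A set $U$ is a $c$-approximation if $\rho_G(U)\ge\rho^*/c$.

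\medskip\noindent\textbf{Massively Parallel Computation (MPC).}
The input is spread over machines holding $O(n^\delta)$ words of $\Theta(\log n)$ bits each. In a round, every machine computes locally and then sends and receives $O(n^\delta)$ words. For $n\le N\le\poly(n)$, one can sort $N$ records of $O(1)$ words, and compute their prefix sums, in $O(1)$ rounds with $O(N)$ total memory~\cite{Goo99,GSZ11}. Within the same bounds one can therefore add up values by key. One can also answer a batch of \emph{look-ups} in a table, with repeated keys allowed, by sorting the queries together with the table and copying each value to the queries that follow it.

\medskip\noindent\textbf{Semi-streaming.}
The edges arrive one by one in arbitrary order, and the algorithm may keep $O(n\poly\log n)$ words.

\medskip\noindent\textbf{Hoeffding's inequality~\cite{Hoe63}.}
The average of $s$ independent $\{0,1\}$-valued random variables differs from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2s)$.

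\section{The base algorithm}
\label{sec:base}
Given \emph{thresholds} $a,b>0$, let $k_v=a$ for $v\in V_1$ and $k_v=b$ for $v\in V_2$. We use the thresholds both for peeling and as vertex weights, and write $w(U)=\sum_{v\in U}k_v$. For $U=S\cup T$, the AM--GM inequality gives $w(U)=a|S|+b|T|\ge2\sqrt{ab|S||T|}$, and hence
\begin{equation}\label{eq:amgm}
2e_H(U)\le\frac{\rho_H(U)}{\sqrt{ab}}\,w(U).
\end{equation}

A \emph{guess} is a pair of thresholds that are both powers of $1+\eps$ in $[1,n]$. The guesses form an $L\times L$ grid with $L=O(\log n)$.

\begin{lemma}[A good guess]\label{lem:guess}
Some guess $(a,b)$ satisfies $\sqrt{ab}\ge\frac{\rho^*}{2(1+\eps)}$ and $d_G(v,U^*)\ge k_v$ for all $v\in U^*$.
\end{lemma}
\begin{proof}
Let $e^*=e_G(U^*)$, and let $x$ and $y$ be the smallest degrees in $G[U^*]$ on the sides $S^*$ and $T^*$. Deleting a vertex of degree $x$ from $S^*$ leaves a set of density at most $\rho^*$, so
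\[
e^*-x\le e^*\sqrt{1-1/|S^*|}\le e^*-\frac{e^*}{2|S^*|}.
\]
Thus $x\ge e^*/(2|S^*|)$, and likewise $y\ge e^*/(2|T^*|)$. So $x$ and $y$ are integers in $[1,n]$ with $\sqrt{xy}\ge\rho^*/2$. Round each of them down to a power of $1+\eps$.
\end{proof}

Algorithm~\ref{alg:base} peels for $t$ iterations, using estimates $\hat d_i(v)$ in place of the current degrees. We call a run \emph{$\eta$-accurate} if
\begin{equation}\label{eq:accurate}
d_H(v,U_i)\;\le\;\hat d_i(v)\;\le\;d_H(v,U_i)+2\eta\,d_H(v)
\qquad\text{for all $0\le i<t$ and $v\in U_i$.}
\end{equation}
At a high-degree vertex the error may be far larger than the threshold. This does no harm, since the analysis uses only the sign of the errors and their sum.

\begin{algorithm}[ht]
\caption{Peeling with estimated degrees}
\label{alg:base}
\textbf{Input:} graph $H$, thresholds $(a,b)$, number of iterations $t$
\begin{algorithmic}[1]
\State $U_0\gets V$
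\For{$i=0,\dots,t-1$}
  \State Obtain an estimate $\hat d_i(v)$ of $d_H(v,U_i)$ for each $v\in U_i$
  \State $U_{i+1}\gets\{v\in U_i:\hat d_i(v)\ge k_v\}$
\EndFor
\State \Return $U_1,\dots,U_t$
\end{algorithmic}
\end{algorithm}

\subsection{Comparison to prior work}
Parallel peeling for DS goes back to \cite{BKV12}, and we take the use of one fixed threshold per side from \cite{MPQR25}. Lemma~\ref{lem:guess} is their Lemma~3.1 with rounding added, and the same degree bound underlies the $[x,y]$-cores of \cite{MFC20}. Weighting the two sides and applying AM--GM, as in \eqref{eq:amgm}, is the idea behind the reduction of \cite{SW20} to vertex-weighted undirected graphs, which builds on \cite{Cha00}. The simplification comes from allowing the errors in \eqref{eq:accurate} and measuring progress in edges.

\subsection{Analysis of Algorithm~\ref{alg:base}}
\begin{lemma}[Peeling]\label{lem:peel}
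Let $\gamma=(1+\eps)^{-t}+2\eta/\eps$. Every $\eta$-accurate run of Algorithm~\ref{alg:base} has the following properties.
\begin{itemize}
\item \textbf{Survival.} If $W\subseteq V$ and $d_H(v,W)\ge k_v$ for all $v\in W$, then $W\subseteq U_t$.
\item \textbf{Progress.} If $\rho_H(U_i)\le\sqrt{ab}/(1+\eps)$ for all $1\le i\le t$, then $e_H(U_t)\le\gamma\,m_H$.
\end{itemize}
\end{lemma}
\begin{proof}
If $W\subseteq U_i$, then each $v\in W$ has $\hat d_i(v)\ge d_H(v,W)\ge k_v$, so $W\subseteq U_{i+1}$. Survival follows by induction. For progress, apply \eqref{eq:amgm}, the peeling rule, and \eqref{eq:accurate}, in that order:
\begin{equation}\label{eq:chain}
2(1+\eps)\,e_H(U_{i+1})\;\le\;w(U_{i+1})\;\le\;\sum_{v\in U_i}\hat d_i(v)\;\le\;2e_H(U_i)+4\eta\,m_H.
\end{equation}
Iterating gives $e_H(U_t)\le(1+\eps)^{-t}m_H+2\eta\,m_H\sum_{j\ge1}(1+\eps)^{-j}=\gamma\,m_H$.
\end{proof}

\section{\texorpdfstring{$\tO(\sqrt{\log n})$}{O(sqrt(log n))} MPC rounds with sublinear memory}
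\label{sec:mpc}
Like \cite{MPQR25}, we work in phases of $\Theta(\sqrt{\log n})$ iterations and simulate each phase on a random sample by graph exponentiation. This framework is due to \cite{GU19,Ona18}, rests on \cite{LW10}, and was applied to DS in \cite{GLM19}. Per-vertex samples of size exponential in the phase length have also been used for the allocation problem~\cite{LMRS25}.

\subsection{Our approach}
We may assume that $n$ exceeds a constant depending on $\eps$ and $\delta$, since smaller inputs can be solved exactly on one machine. Let $t$ be the largest power of two with $8t^2\le\delta\log_2n$, so that $t=\Theta(\sqrt{\log n})$, and set
\[
\eta=2^{-t},\qquad s=8^t,\qquad \gamma=(1+\eps)^{-t}+2\eta/\eps=2^{-\Omega(t)}.
\]
For each iteration $i$, a vertex $v$ draws a list $N_i(v)$ of $s$ neighbors in the current graph $H$, uniformly and independently, with replacement. An isolated vertex lists $s$ copies of itself. The estimate is
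\begin{equation}\label{eq:estimate}
\hat d_i(v)=d_H(v)\cdot\bigl(\eta+\text{the fraction of entries of $N_i(v)$ that lie in $U_i$}\bigr).
\end{equation}
All guesses use the same graph and the same lists. A guess that ends with few edges marks them, and only marked edges are kept. A \emph{phase} is one execution of the body of the while-loop in Algorithm~\ref{alg:mpc}.

\begin{algorithm}[ht]
\caption{Finds a $2(1+\eps)^2$-approximate directed DS}
\label{alg:mpc}
\textbf{Input:} bipartite graph $G$, constants $\eps>0$ and $\delta\in(0,1)$
\begin{algorithmic}[1]
\State $H\gets G$
\While{$H$ has an edge}
  \State Draw the lists $N_0(v),\dots,N_{t-1}(v)$ for every $v\in V$
  \For{every guess $(a,b)$ in parallel}
    \State Run Algorithm~\ref{alg:base} on $H$ with the estimates \eqref{eq:estimate}
    \State Record $U_1,\dots,U_t$ with their densities in $H$
    \If{$e_H(U_t)\le\gamma\,m_H$} mark the edges of $H[U_t]$ \EndIf
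  \EndFor
  \State Delete the unmarked edges from $H$ and clear the marks
\EndWhile
\State \Return the set with the largest recorded density
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:mpc}}
Whatever the random choices, a phase keeps at most an $L^2\gamma=2^{-\Omega(t)}$ fraction of the edges. Since $m\le n^2$, it follows that
\begin{equation}\label{eq:phases}
\text{there are $O(\sqrt{\log n})$ phases, and $m_H\le m/t$ in all but the first.}
\end{equation}

\begin{lemma}[Approximation]\label{lem:approx}
With probability at least $1-1/n$, Algorithm~\ref{alg:mpc} returns a $2(1+\eps)^2$-approximation.
\end{lemma}
\begin{proof}
Fix the guess $(a,b)$ of Lemma~\ref{lem:guess}, and consider iteration $i$ of its run in some phase. Conditioning on $H$ and on the lists of earlier iterations fixes $U_i$. For an isolated vertex, \eqref{eq:accurate} is trivial. For any other $v$, the entries of $N_i(v)$ fall in $U_i$ independently, each with probability $d_H(v,U_i)/d_H(v)$. By Hoeffding's inequality, \eqref{eq:accurate} fails at $v$ with probability at most $2\exp(-2^{t+1})\le n^{-4}$. By a union bound over vertices, iterations, and phases, all runs of this guess are $\eta$-accurate with probability at least $1-1/n$. Assume that they are.

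In the end $H$ has no edges, so some phase is the first to delete an edge of $G[U^*]$. When it starts, $H$ contains $G[U^*]$. The survival property of Lemma~\ref{lem:peel} then gives $U^*\subseteq U_t$ for our guess. As an edge of $H[U_t]$ is left unmarked, we must have $e_H(U_t)>\gamma\,m_H$. By the progress property, some set $U_i$ is recorded in this phase with
\[
\rho_H(U_i)>\frac{\sqrt{ab}}{1+\eps}\ge\frac{\rho^*}{2(1+\eps)^2}.
\]
The recorded density of the output is at least as large, and the density of any set in $G$ is at least its recorded density.
\end{proof}

\begin{lemma}[Implementation]\label{lem:impl}
With $O(n^\delta)$ memory per machine and $O(n^{1+\delta}+m)$ total memory, the first phase can be run in $O(t)$ rounds and every later phase in $O(\log t)$ rounds.
\end{lemma}
\begin{proof}
\textbf{Sampling.}
Sorting the edges yields the degrees and adjacency arrays of $H$. Each of the $nts$ list entries is then a look-up at a random position of an adjacency array.

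\medskip\noindent\textbf{Peeling.}
Give each vertex $v$ a total of $q=ts+1$ numbered pointers, one to itself and one to each entry of its lists. For a word $\sigma\in\{1,\dots,q\}^r$, let $v\sigma$ be the vertex reached from $v$ by following the pointers named by $\sigma$. Since $v(\sigma\tau)=(v\sigma)\tau$, the table of all $v\sigma$ for words of length $2r$ is obtained by look-ups in the table for length $r$. After $\log_2t$ doublings we have the table for length $t$, and we attach to each entry its degree in $H$. The row of $v$ has
\[
q^t\le(16^t)^t=2^{4t^2}\le n^{\delta/2}
\]
entries. So all tables fit in the total memory, and each row can be placed on one machine.

Because of the self-pointers, the row of $v$ describes all pointer walks from $v$ of length at most $t$. For a given guess, whether $u\in U_{i+1}$ depends only on the side and degree of $u$, and on which of $u$ and the entries of $N_i(u)$ lie in $U_i$. By induction on $i$, the row therefore determines membership in $U_i$ for all vertices within $t-i$ steps of $v$. In particular, its machine can decide whether $v\in U_i$ for every $i$ and every guess.

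\medskip\noindent\textbf{Counting and marking.}
Fix $i$. Since all guesses share the lists, induction shows that lowering $a$ or $b$ can only enlarge $U_i$. The guesses for which $v\in U_i$ thus form a downward-closed subset of the $L\times L$ grid. Such a subset is described by its boundary, a staircase of $2L$ steps, which takes $2L$ bits and hence $O(1)$ words. Each edge looks up the staircases of its endpoints, and so knows for every guess whether it lies in $H[U_i]$. For each guess, every machine counts its edges in $H[U_i]$ and its vertices on each side of $U_i$. These counts are summed, and every machine looks up the totals.

For one value of $i$ this takes $O(1)$ rounds and $O(n+m_H)$ memory, plus $O(L^2)$ words per machine. In the first phase we handle the $t$ values of $i$ one after another. In later phases we handle them simultaneously, which takes $O(nt+m)$ memory by \eqref{eq:phases}, plus $\poly\log n$ words per machine. All machines now know all the densities and which guesses mark their edges. Each edge can tell whether it is kept, and each vertex updates a bit saying whether it is in the best set recorded so far.
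\end{proof}

\begin{theorem}\label{thm:mpc}
For all constants $\eps>0$ and $\delta\in(0,1)$, there is an MPC algorithm that runs in $O(\sqrt{\log n}\log\log n)$ rounds, uses $O(n^\delta)$ memory per machine and $O(n^{1+\delta}+m)$ total memory, and returns a $2(1+\eps)^2$-approximate directed densest subgraph with probability at least $1-1/n$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:mpc}. Lemma~\ref{lem:approx} gives the approximation and Lemma~\ref{lem:impl} gives the memory bounds. By Lemma~\ref{lem:impl} and \eqref{eq:phases}, the number of rounds is $O(t+\sqrt{\log n}\log t)$.
\end{proof}

Rescaling $\eps$ turns the factor $2(1+\eps)^2$ into $2+\eps$.

\section{A deterministic single-pass algorithm}
\label{sec:stream}
\subsection{Our approach}
The streaming algorithm of \cite{MPQR25} keeps a level and a counter for each vertex, charges each edge to its lower endpoint, and outputs a level set. We follow this plan, but merge the level and the counter into one \emph{height} and cut the heights into levels only after the stream ends. No counter is ever reset, and the density need not be guessed. The update resembles greedy online load balancing, and the analysis is a version of the halving argument of \cite{ANR95}. Let $R=\lceil3\log_2n\rceil$.

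\begin{algorithm}[ht]
\caption{One pass with fixed weights}
\label{alg:stream}
\textbf{Input:} the edge stream of $G$, an integer $j$ with $|j|\le\log_2n$
\begin{algorithmic}[1]
\State $(a,b)\gets(2^j,2^{-j})$, and $h(v)\gets0$ for all $v\in V$
\For{each edge $uv$ of the stream}
  \State $\mu\gets\min\{h(u)+1/k_u,\ h(v)+1/k_v\}$
  \State $h(u)\gets\max\{h(u),\mu\}$, \ $h(v)\gets\max\{h(v),\mu\}$
\EndFor
\State $\lambda\gets\max_vh(v)$, and $U_i\gets\{v:h(v)\ge i\lambda/R\}$ for $0\le i\le R$
\State \Return $\lambda$ and a set $U_i$ with $i<R$ and $w(U_i)\le2w(U_{i+1})$
\end{algorithmic}
\end{algorithm}

The set in the last line exists because $w(U_0)\le n^2$ and $w(U_R)\ge1/n$, so that $w(U_0)\le2^Rw(U_R)$.

\subsection{Analysis of Algorithm~\ref{alg:stream}}
\begin{lemma}\label{lem:stream}
The output of Algorithm~\ref{alg:stream} satisfies $\lambda\ge e_G(U^*)/w(U^*)$ and $\rho_G(U_i)\ge\lambda/(2R)$.
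\end{lemma}
\begin{proof}
An edge raises each of its endpoints $v$ by at most $1/k_v$, with equality for at least one of them. So every edge inside $U^*$ adds at least $1$ to $\sum_{v\in U^*}k_vh(v)$. This sum never decreases and ends at most $\lambda w(U^*)$, which proves the first claim.

Now let $v\in U_{i+1}$, and consider the edges that raised $v$ to a height of at least $i\lambda/R$. Together they raised it by at least $\lambda/R$, so there are at least $k_v\lambda/R$ of them. Each left its other endpoint at least as high as $v$, and hence in $U_i$. Thus $d_G(v,U_i)\ge k_v\lambda/R$. Summing over $v$ and applying \eqref{eq:amgm} with $ab=1$ gives
\[
\frac{\lambda}{R}\,w(U_{i+1})\le2e_G(U_i)\le\rho_G(U_i)\,w(U_i)\le2\rho_G(U_i)\,w(U_{i+1}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:stream}
There is a deterministic single-pass algorithm that uses $O(n\log n)$ words and returns an $O(\log n)$-approximate directed densest subgraph.
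\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:stream} for all $O(\log n)$ values of $j$ in the same pass, and output the set from the run with the largest $\lambda$. Each height is a multiple of $2^{-|j|}$ and is at most $mn$, so a run needs $O(n)$ words. For some $j$, the number $2^j$ is within a factor of $2$ of $\sqrt{|T^*|/|S^*|}$. In that run $w(U^*)\le3\sqrt{|S^*||T^*|}$, so $\lambda\ge\rho^*/3$ by Lemma~\ref{lem:stream}. By the same lemma, the output has density at least $\rho^*/(6R)$.
\end{proof}

\section{Conclusion and future work}
Peeling tolerates degree overestimates whose total error is a small fraction of the number of edges. Together with neighbor sampling and graph exponentiation, this fact yields the MPC theorem of \cite{MPQR25}. Our argument does not improve the round complexity. A phase of $t$ iterations asks for accuracy $2^{-\Omega(t)}$, so the rows have size $2^{\Theta(t^2)}$, which limits $t$ to $O(\sqrt{\log n})$. It would be interesting to know whether additive errors also simplify the faster undirected algorithms of \cite{MPS26}, or help extend them to directed graphs.

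\end{document}
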